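\documentclass[aps,pre]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Resolving the synchronizability of degree-normalized networks to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the input of each oscillator is divided by its degree, the synchronizability
of a random network is known to depend, at leading order, on the mean degree
alone. Here we determine the eigenratio of this coupling to all orders in the
inverse degree, for sparse networks with given expected degrees that may be as
small as a power of $\ln N$. We also prove that no other choice of node strengths
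improves on it at any order. The degree distribution first enters through the
ratio of the arithmetic to the harmonic mean degree, and at fixed mean degree
heterogeneity is a disadvantage. In scale-free networks, the known mean-degree
formula overestimates the eigenratio for scaling exponents $\gamma>1+\sqrt2$ and
underestimates it for $2<\gamma<1+\sqrt2$.
\end{abstract}

\maketitle

Whether coupled oscillators can synchronize depends on the network that connects
them. A broad degree distribution, as in scale-free networks (SFNs), is an
obstacle when all links have equal strength \cite{NMLH}. Motter, Zhou, and Kurths
\cite{MZK} removed this obstacle by dividing the input of each node by a power
$\beta$ of its degree. They found numerically that $\beta=1$ is the best choice.
Using a theorem of Chung, Lu, and Vu \cite{CLV}, they argued that the nonzero
eigenvalues of the coupling matrix then lie within about $2/\sqrt k$ of $1$, where
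$k$ is the mean degree. Weights assigned link by link from global information can
do better \cite{Chavez}, and all the nonzero eigenvalues coincide if one node
drives the others through a directed spanning tree \cite{NM}. Among schemes that
only set the input strength of each node, degree normalization remains the
reference.

For heterogeneous networks, the theory of this scheme has stayed at leading order.
The estimate $2/\sqrt k$ carries a relative error $o(1)$ \cite{CLV}. Bounds of
order $1/\sqrt k$, without the constant, reach lower degrees \cite{CL,HKP}, and the
semicircle law has been established \cite{CCZ}. These estimates do not resolve the
difference between two degree distributions with the same mean. Such a difference
is known to exist at bounded degrees. There, in the configuration model, the edge
of the limiting spectral density is set by the minimum degree, and its fourth
moment depends on the mean inverse degree \cite{DM}. Corrections to the extreme
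eigenvalues have been derived for the adjacency matrix of homogeneous networks
whose degree grows as a power of the size \cite{LS,HLY,HK,Lee}. They do not carry
over to normalized coupling, because the random degrees in the denominator
contribute at the same order as the first correction. We also know of no proof
that $\beta=1$ is optimal.

In this Letter, we address both the value of the eigenratio and its optimality.
We consider $N$ identical oscillators,
\begin{equation}
\dot x_i=f(x_i)-\sigma\sum_jG_{ij}h(x_j),\qquad G=M^{-1}L,
\end{equation}
where $L=D-A$ is the Laplacian, $A$ is the adjacency matrix, $D=\diag(k_i)$
contains the degrees, and $M$ is any positive diagonal matrix. The family of
ref.~\cite{MZK} is $M=D^\beta$. Since $G$ is similar to $M^{-1/2}LM^{-1/2}$, its
eigenvalues are real, $0=\lambda_1\le\lambda_2\le\dots\le\lambda_N$. If the master
stability function is negative on an interval $(\alpha_1,\alpha_2)$, some $\sigma$
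stabilizes the synchronized state when the eigenratio $R(M)=\lambda_N/\lambda_2$
is below $\alpha_2/\alpha_1$ \cite{msf}.

The networks are those for which the leading-order law was derived. Given expected
degrees $w_i$ with sum $W=Nk$ and $w_{\max}^2\le W$, each pair $e=\{i,l\}$ of
distinct nodes is linked independently with probability $p_e=w_iw_l/W$. We assume,
for some fixed $\tau\in(0,1/6]$, that
\begin{equation}
\eps\equiv\frac{\sqrt k}{w_{\min}}\le(\ln N)^{-3/2},\qquad
\frac{w_{\max}}{W^2}\sum_iw_i^2\le N^{-\tau}.
\label{hyp}
\end{equation}
The first condition is weaker than the condition $w_{\min}\gg\sqrt k\ln^3N$ used
in ref.~\cite{MZK}. The second is an additional sparsity condition: the largest hub
is unlikely to be adjacent to the end of a random link. It holds for some $\tau$ in
SFNs with any exponent $\gamma>2$ and hubs up to the cutoff $\sqrt W$, provided
$k/N$ decays as a power of $N$. We write
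\[
\nu=\frac{w_{\min}}k,\qquad u_i=\frac{w_{\min}}{w_i},\qquad
U_a=\frac1N\sum_iu_i^a,\qquad \delta=\eps^{2r+2}+N^{-\tau},
\]
where $r\ge0$ is an arbitrary fixed integer. The numbers $\nu,u_i,U_a$ lie in
$(0,1]$.

Here we prove that the following statements hold with probability tending to one,
with constants that depend only on $r$ and $\tau$. First, degree normalization is
optimal to all orders. Simultaneously for all positive diagonal $M$, including
those computed from the entire network,
\begin{equation}
R(M)\ge R(D)-O\big(\delta^{1/8}/\sqrt k\big).
\label{opt}
\end{equation}
Second, for $M=D$, both ends of the spectrum are given by one expansion:
\begin{equation}
\left.\begin{array}{r}\sqrt k\,(1-\lambda_2)\\[2pt]
\sqrt k\,(\lambda_N-1)\end{array}\right\}=\zeta_*+O(\delta),\qquad
\zeta_*=2+\sum_{j=1}^r\zeta_j\eps^{2j},\qquad
R(D)=\frac{\sqrt k+\zeta_*}{\sqrt k-\zeta_*}+O\Big(\frac{\delta}{\sqrt k}\Big).
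\label{edge}
\end{equation}
The $\zeta_j$ are universal polynomials in $\nu$ and the $U_a$, generated by the
recursion (\ref{rec}) below. In terms of $\mu=(k/N)\sum_iw_i^{-1}$ and
$\mu_2=(k^2/N)\sum_iw_i^{-2}$, the series begins
\begin{equation}
\zeta_*=2+\frac{\mu(\mu-2)}{k}
+\frac{4\mu_2(\mu_2+6\mu^2-16\mu+8)-\mu^2(25\mu^2-68\mu+40)}{4k^2}+\cdots.
\label{series}
\end{equation}
The formula of ref.~\cite{MZK} is the approximation $\zeta_*=2$.

We first examine what the correction says about heterogeneity. The parameter
$\mu\ge1$ is the ratio of the arithmetic to the harmonic mean of the expected
degrees. For $\mu=\mu_2=1$, the terms displayed in eq.~(\ref{series}) agree with
$2\sqrt{1-1/k}$, the value for random regular networks \cite{Friedman}. In general,
$\zeta_*$ exceeds that value by $(\mu-1)^2/k+O(\eps^4)$, so heterogeneity at fixed
mean degree hinders synchronization. The same combination $(\mu-1)^2$ appears in
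the fourth moment computed in ref.~\cite{DM}.

For SFNs with $w_{\max}\gg w_{\min}$, we have
$\mu\to1+1/[\gamma(\gamma-2)]$. At $\gamma=3$ the excess is only $1/(9k)$, which is
consistent with the close agreement between SFNs and regular networks reported in
ref.~\cite{MZK}. For fixed $\gamma>2$ and $k\ll N^\tau$, the $1/k$ term in
eq.~(\ref{series}) dominates the errors unless $\mu\to2$. Hence
\[
R(D)<\frac{1+2/\sqrt k}{1-2/\sqrt k}\quad\text{for }\gamma>1+\sqrt2,
\]
and the opposite strict inequality holds for $2<\gamma<1+\sqrt2$.

We now present the proof. The use of a self-consistent polynomial and of recursive
moment estimates follows refs.~\cite{LS,HLY}, and the concentration argument is a
form of Stein's method \cite{Chatterjee}. To handle normalized coupling, we treat
the degrees as part of a sum of independent matrices, rescale the nodes so that
hubs need no separate treatment, and control imaginary parts in relative terms. We
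take $r\ge2$, which implies the other cases. The symbol $\lesssim$ hides constants
independent of $N$ and of the $w_i$. ``With high probability'' (w.h.p.) means with
probability at least $1-N^{-p}$, for any fixed $p$ and large $N$. Constants may
depend on $p$.

Let $\xi_e=A_e-p_e$, $\Omega=\diag(w_i)$, and let $\pi$ be the unit vector with
entries $\sqrt{w_i/W}$. Define $X_{il}=\sqrt k\,\xi_{il}/\sqrt{w_iw_l}$ with
$X_{ii}=0$, and $\hat D=\diag(1+w_i^{-1}\sum_{l\ne i}\xi_{il})$. Because
$w_i/W\le(Nk)^{-1/2}$, in operator norm
\begin{equation}
\Omega^{-1/2}D\,\Omega^{-1/2}=\hat D+O\big((Nk)^{-1/2}\big),\qquad
\sqrt k\,\Omega^{-1/2}A\,\Omega^{-1/2}=X+\sqrt k\,\pi\pi^T+O(N^{-1/2}).
\label{red}
\end{equation}
Since $w_{\min}\ge\eps^{-2}\ge\ln^3N$, Chernoff's bound gives $\hat D=I+o(1)$
w.h.p. A symmetric matrix with independent centered entries bounded by $\eps$, whose
variances sum to at most $1$ in each row, has norm at most an absolute constant,
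except with probability $Ne^{-c/\eps^2}$ for an absolute $c>0$ \cite{BvH}. Thus
$\|X\|\le Z/2$ w.h.p., for an absolute constant $Z\ge4$.

Our task is to find the values $\zeta\in[1,Z]$ at which $\zeta\hat D-sX$, with
$s=\pm1$, ceases to be positive definite. Put $v_i=1+w_i/k$, $V=\diag(v_i)$, and
$t_i^2=u_iv_i\in[\nu,2]$. Then
\[
H\equiv V^{1/2}(\zeta\hat D-sX)V^{1/2}=\zeta V+\sum_e\xi_eQ_e ,
\]
where $Q_e$ vanishes outside the $2\times2$ block of $e=\{i,l\}$. On that block,
\[
Q_e=\begin{pmatrix}c_i&-sb_e\\-sb_e&c_l\end{pmatrix},\qquad
c_i=\zeta\nu\eps^2t_i^2,\qquad b_e=\eps t_it_l .
\]
We use the averages $\av{F}=N^{-1}\sum_iv_iF_i$ and
$\avv{F}=N^{-2}\sum_{i,l}v_iv_lF_{il}$, so that $\av1=2$. The definitions and
eq.~(\ref{hyp}) give, uniformly in the nodes,
\begin{equation}
p_eb_e^2=\frac{v_iv_l}N,\qquad b_e\le2\eps,\qquad c_i\lesssim\eps b_e,\qquad
\av{p_{i\cdot}}\le2N^{-\tau},\qquad \frac{v_i}N\lesssim N^{-1/2}.
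\label{basic}
\end{equation}
For $\eta\in[N^{-3/5},1]$, let $z=\zeta-\ii\eta$, $\theta=1/(N\eta)$, and
\[
g=(H-\ii\eta V)^{-1},\qquad
m=\av{g_{ii}}=N^{-1}\tr(\zeta\hat D-sX-\ii\eta)^{-1}.
\]
The entries of $g$ are bounded by $1/\eta$ and satisfy
\begin{equation}
\delta_{ij}=zv_ig_{ij}+\sum_{l\ne i}\xi_{il}(Q_{il}\,g)_{ij}.
\label{row}
\end{equation}
The argument has five steps, with estimates uniform in $\zeta$ and $s$.

\medskip\noindent(A) {\it Integration by parts} ---
For a function $F$ of the network, let $\nabla_eF=F|_{A_e=1}-F|_{A_e=0}$. Given
functions $F_e$, put $\tilde F_e=(1-p_e)F_e|_{A_e=1}+p_eF_e|_{A_e=0}$. Checking the
two values of $A_e$ shows that
\begin{equation}
Y\equiv\sum_e\xi_eF_e-\sum_ep_e(1-p_e)\nabla_eF_e=\sum_e\xi_e\tilde F_e .
\label{Y}
\end{equation}
We call the subtracted sum the drift. As $\tilde F_e$ does not depend on $A_e$, we
have $\E[Y\varphi]=\sum_ep_e(1-p_e)\E[\tilde F_e\nabla_e\varphi]$ for every
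function $\varphi$.

Now let $F_e,\chi,S$ be real functions and $J=\chi S$. Suppose that, for every
network and every $e$,
\[
|\chi(S-Y)|\le\rho_0+\rho,\qquad
\sum_ep_e|\tilde F_e\nabla_e\chi|\le\rho,\qquad
\sum_ep_e|\chi\tilde F_e\nabla_eJ|\le\Gamma^2,\qquad
|\nabla_eJ|\le\Delta,
\]
where $\rho_0\ge0$ is a constant and $\rho,\Gamma,\Delta\ge0$ may be random. We
claim that $J_+=\max\{|J|-\rho_0,0\}$ satisfies, in the $L^q$ norm with $q\ge2$,
\begin{equation}
\|J_+\|_q\lesssim\|\rho\|_q+\sqrt q\,\|\Gamma\|_q+q\|\Delta\|_q ,
\label{conc}
\end{equation}
with an absolute constant. Take $\varphi=\mathrm{sgn}(J)J_+^{q-1}$ and write
$\E[J\varphi]=\E[Y\chi\varphi]+\E[\chi(S-Y)\varphi]$. The left side is
$\E J_+^q+\rho_0\E J_+^{q-1}$, and
\[
|\nabla_e(\chi\varphi)|\le|\nabla_e\chi|(J_++\Delta)^{q-1}
+q|\chi\nabla_eJ|(J_++\Delta)^{q-2}.
\]
Therefore
$\E J_+^q\le\E[2\rho(J_++\Delta)^{q-1}+q\Gamma^2(J_++\Delta)^{q-2}]$.
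If $\|J_+\|_q\le q\|\Delta\|_q$ there is nothing to prove. Otherwise H\"older's
inequality and $(1+1/q)^q\le3$ give
$\|J_+\|_q^2\le6\|\rho\|_q\|J_+\|_q+3q\|\Gamma\|_q^2$, and eq.~(\ref{conc})
follows.

\medskip\noindent(B) {\it Bounds on the resolvent} ---
Set $K=\max_{j,j'}|g_{jj'}|$ and
\[
\Lambda=\theta\ln^3N+\eta+\max_j\im g_{jj},\qquad |y|_*=|y|+|\im y|/\Lambda .
\]
We write $O_*$ for bounds in the norm $|\cdot|_*$. This norm is submultiplicative,
and it also obeys $|xy|_*\le|x|\,|y|_*+|y|\,|x|_*$. The matrix $g$ is symmetric,
and $\im g=\eta\,gVg^\dagger$ is positive semidefinite, so
$|\im g_{jj'}|\le\Lambda$. When $K\lesssim1$, we thus have $\Lambda\lesssim1$,
$|g_{jj'}|_*\lesssim1$, and
\begin{equation}
\av{|g_{j\cdot}|^2}=\theta\im g_{jj}\le\theta\Lambda,\qquad
\av{|g_{j\cdot}|_*}\lesssim(\theta/\Lambda)^{1/2}\le(\ln N)^{-3/2}.
\label{ward}
\end{equation}
Adding the link $e=\{i,l\}$ replaces $g$ by
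\begin{equation}
g-gQ_eg+gQ_egQ_eg-\cdots,
\label{neumann}
\end{equation}
and removing it does the same with $-Q_e$. When $K\lesssim1$, each entry of the
term of degree $n$ in $Q_e$ is $O_*((Cb_e)^n)$, for a constant $C$. With
$\hat g_j=|g_{ji}|+|g_{jl}|$, it follows that
\begin{equation}
|\nabla_eg_{jj'}|_*\lesssim b_e,\qquad
|\nabla_eg_{jj'}|\lesssim b_e\hat g_j\hat g_{j'},\qquad
|\nabla_eg_{jj}|_*\lesssim b_e\hat g_j .
\label{inc}
\end{equation}
In particular, $|\nabla_eK|\lesssim b_e$ and
$|\nabla_e\Lambda|\lesssim b_e\Lambda$.

Fix $i$ and $j$. Take $F_e=(Q_eg)_{ij}/v_i$, which vanishes unless $e=\{i,l\}$ for
some $l$. For $K\lesssim1$,
\[
\nabla_eF_e=-\frac{b_e^2}{v_i}\big[g_{ll}g_{ij}+g_{li}g_{lj}+O_*(\eps)\big],\qquad
|\tilde F_e|_*\lesssim\frac{b_e}{v_i}\big(\eps+|g_{lj}|_*\big).
\]
By eqs.~(\ref{basic}) and (\ref{ward}), the drift is
$-mg_{ij}+O_*((\ln N)^{-3/2})$. By eq.~(\ref{row}), the quantity
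$S=\delta_{ij}/v_i-(z-m)g_{ij}$ then differs from $Y$ by $O_*((\ln N)^{-3/2})$.

Let $K_1=2Z+9$, and let $\chi_0$ be the function of $K$ that equals $1$ for
$K\le K_1$, equals $0$ for $K\ge K_1+1$, and is linear in between. We apply (A) to
the real parts with $\chi=\chi_0$, and to the imaginary parts with
$\chi=\chi_0/\Lambda$. For $K>K_1+2$, all the quantities to be bounded vanish.
Otherwise $|\nabla_eJ|\lesssim b_e$, and $|\nabla_e\chi|$ is $O(b_e)$ in the first
case and $O(b_e/\Lambda)$ in the second. Equations (\ref{basic}) and (\ref{ward})
then allow $\rho_0=0$ and $\rho,\Gamma^2,\Delta\lesssim(\ln N)^{-3/2}$. Taking $q$
to be a large multiple of $\ln N$ and using Markov's inequality, we find that
w.h.p.
\begin{equation}
K\le K_1\quad\Longrightarrow\quad
(z-m)g_{ij}=\delta_{ij}/v_i+O_*\big((\ln N)^{-1/4}\big)\ \text{ for all }i,j.
\label{local}
\end{equation}

Averaging over $i=j$ gives $(z-m)m=1+o(1)$. Hence $|m|\le Z+3$ and
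$|z-m|\ge1/(2Z+6)$, and eq.~(\ref{local}) improves the bound on $K$ to $2Z+7$. At
$\eta=1$ we have $K\le1$, and always $|\partial_\eta g_{jj'}|\le\eta^{-2}$. A union
bound over a grid of spacing $N^{-2}$ therefore carries the bound on $K$ down to
\[
\eta=N^{-3/5},\qquad\theta=N^{-2/5},
\]
which we fix from now on. Dividing eq.~(\ref{local}) by $z-m$ and taking imaginary
parts gives $\im g_{ii}\lesssim\im m+\eta+(\ln N)^{-1/4}\Lambda$. Thus, w.h.p.,
\begin{equation}
K\lesssim1,\qquad|\zeta-m|\gtrsim1,\qquad
\Lambda\lesssim\Lambda_0\equiv\theta\ln^3N+\im m,\qquad
\avv{A}\lesssim N^{-\tau}.
\label{good}
\end{equation}
The last bound follows from eq.~(\ref{basic}) and Bernstein's inequality. Note also
that $\Lambda_0\lesssim\Lambda$.

\medskip\noindent(C) {\it The self-consistent equation} ---
We consider averages of the two forms
\[
\av{\omega_ig_{ii}^n}\qquad\text{and}\qquad
T=\avv{\omega_i\omega'_jg_{ii}^ng_{jj}^{n'}g_{ij}},
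\]
with fixed integers $n,n'\ge0$ and bounded, real, deterministic weights
$\omega,\omega'$. On the event (\ref{good}) they are $O_*(1)$. By
eqs.~(\ref{ward}) and (\ref{inc}), their increments $\nabla_e$ are
$O(b_e\theta\Lambda)$.

Let $S$ be a polynomial in finitely many such averages, with bounded real
coefficients. Suppose that, on the event (\ref{good}), $S=Y+O_*(\delta)$ for
functions with $|\tilde F_e|_*\lesssim b_e/N$. Then
\begin{equation}
S=O_*(\delta)\quad\text{w.h.p.}
\label{principle}
\end{equation}
To see this, apply (A) to the real parts with $\chi=1$ and to the imaginary parts
with $\chi=1/\Lambda_0$. On the event (\ref{good}), we have
$|\nabla_eJ|\lesssim b_e\theta$ and $|\nabla_e\chi|\lesssim b_e\theta\chi$. Since
$\sum_ep_eb_e^2/N\le2$, we may take $\rho_0\lesssim\delta$ and
$\rho,\Gamma^2,\Delta\lesssim\theta$. Off this event, all quantities in our
applications are at most a fixed power of $N$, so they contribute negligibly to any
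fixed moment. Hence $\|J_+\|_q\lesssim N^{-1/5}$ for every fixed $q$. As
$\delta\ge N^{-1/6}$, Markov's inequality gives eq.~(\ref{principle}).

In both applications below, $F_e=F_{il}+F_{li}$, where $F_{il}$ contains one
explicit factor $Q_e/N$. Then $\nabla_eF_{il}=O_*(b_e^2/N)$, and by
eq.~(\ref{basic}) the drift is $\avv{Nb_e^{-2}(1-p_e)\nabla_eF_{il}}$ with the
terms $l=i$ omitted. On the event (\ref{good}), the following simplifications cost
$O_*(\delta)$ in total.
\begin{itemize}
\item We drop the factor $1-p_e$, use the series (\ref{neumann}) even when $e$ is
already present, and include its terms with $l=i$. The cost is
$O_*(N^{-\tau})$, by eqs.~(\ref{basic}) and (\ref{good}).
\item We discard the terms of degree above $2r+3$ in $Q_e$. A monomial of degree
$n\ge2$ in the entries of $Q_e$, divided by $b_e^2$, is a function of $i$ times a
function of $l$. It is $O(\eps^{n-2})$, with a further factor $\eps$ for each
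$c_i$ or $c_l$.
\item We discard terms with two small factors, a factor being small if it is
$O_*(1)$ and its modulus averages to $O(\sqrt\theta)$. By the product rule for
$|\cdot|_*$, these cost $O_*(\sqrt\theta)$. The entry $g_{il}$ is small by
eq.~(\ref{ward}).
\item We replace $z$ by $\zeta$, since
$|\ii\eta|_*\lesssim\eta/\theta=N^{-1/5}$.
\end{itemize}

We first show that every $T$ is negligible. Write
$T=\av{\omega_ig_{ii}^n\psi_i}$, where
$\psi_i=N^{-1}\sum_jv_j\omega'_jg_{jj}^{n'}g_{ij}$ is small. Multiplying
eq.~(\ref{row}) by $N^{-2}v_j\omega_i\omega'_jg_{ii}^ng_{jj}^{n'}$ and summing over
$i$ and $j$ gives
\[
O_*(1/N)=zT+\sum_e\xi_eF_e,\qquad
F_{il}=N^{-1}\omega_ig_{ii}^n(Q_e\psi)_i .
\]
Adding $e$ turns $\psi$ into $\psi-gQ_e\psi+gQ_egQ_e\psi-\cdots$, up to an error
$O_*(b_e\sqrt\theta)$ caused by the change of $g_{jj}^{n'}$ [eq.~(\ref{inc})].
Every monomial in $\nabla_eF_{il}$ contains $\psi_i$ or $\psi_l$, so those that
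also contain $g_{il}$ are discarded. Of the rest, the monomial
$-N^{-1}b_e^2\omega_ig_{ii}^ng_{ll}\psi_i$ contributes $-mT$ to the drift. Each
other monomial contributes $\eps$ times an average of the first form times an
average $T'$ of the second form. By eq.~(\ref{principle}), w.h.p.
\[
|T|_*\lesssim|(\zeta-m)T|_*\lesssim\eps\max|T'|_*+\delta,
\]
with a maximum over finitely many $T'$. Iterating this bound $2r+2$ times gives
$T=O_*(\delta)$ w.h.p., for each choice of the weights and exponents.

Next, let $\phi_i=t_i^2g_{ii}$ and $m_{a,n}=\av{u_i^a\phi_i^ng_{ii}}$ for integers
$a,n\ge0$, so that $m_{0,0}=m$. Multiplying eq.~(\ref{row}) at $j=i$ by
$N^{-1}u_i^a\phi_i^n$ and summing gives
\[
m_{a+1,n-1}=z\,m_{a,n}+\sum_e\xi_eF_e,\qquad
F_{il}=N^{-1}u_i^a\phi_i^n(Q_eg)_{ii},
\]
with the convention $m_{a+1,-1}=U_a$. In the drift, the monomials with exactly one
factor $g_{il}$ sum to averages of the form $T$, which are negligible. We may
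therefore set $g_{il}=0$. Inverting the $2\times2$ block then shows that adding
$e$ acts as
\begin{equation}
g_{ii}\to\frac{g_{ii}}{1+y_{il}},\qquad
(Q_eg)_{ii}=c_ig_{ii}\to\frac{y_{il}}{1+y_{il}},\qquad
y_{il}=g_{ii}\Big(c_i-\frac{b_e^2g_{ll}}{1+c_lg_{ll}}\Big)
=\eps^2\phi_i\Big(\zeta\nu-\frac{\phi_l}{1+\zeta\nu\eps^2\phi_l}\Big).
\label{two}
\end{equation}
These expressions do not involve $s$. Up to $O_*(\delta)$, the drift is
\[
\Big\langle\!\Big\langle\frac{u_i^a\phi_i^n}{\eps^2t_i^2t_l^2}
\Big[\frac{y_{il}}{(1+y_{il})^{n+1}}-\zeta\nu\eps^2\phi_i\Big]
\Big\rangle\!\Big\rangle .
\]
We expand it in $\eps^2$. Each term of the bracket contains $\phi_i$, and contains
either $\phi_l$ or $\nu^2$. Since $\phi_i/t_i^2=g_{ii}$, $\nu/t_l^2\le1$, and
$\av{\nu/t_l^2}=1$, the coefficients are polynomials in $\zeta$, $\nu$, and the
$m_{a',n'}$, and the remainder after order $\eps^{2r}$ is $O_*(\eps^{2r+2})$. The
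leading term is $-m\,m_{a,n}$. Equation (\ref{principle}) now yields, w.h.p.,
\begin{equation}
m_{a+1,n-1}=(\zeta-m)\,m_{a,n}+\eps^2\mathcal P_{a,n}+O_*(\delta),
\label{rec}
\end{equation}
where $\mathcal P_{a,n}$ is the integer polynomial in these variables and $\eps^2$
that the expansion produces. In particular,
\[
\mathcal P_{0,0}=-m_{0,1}(\zeta^2\nu-3\zeta\nu m+m_{0,1})+O(\eps^2).
\]

For $a=n=0$, eq.~(\ref{rec}) reads
$1=(\zeta-m)m+\eps^2\mathcal P_{0,0}+O_*(\delta)$. Using this to eliminate
$\zeta-m$ gives
\[
m_{a,n}=m\,m_{a+1,n-1}+\eps^2\big(m_{a,n}\mathcal P_{0,0}-m\mathcal P_{a,n}\big)
+O_*(\delta).
\]
By induction on $n$, $m_{a,n}=U_{a+n}m^{n+1}$ up to $\eps^2$ times a polynomial in
the same variables and an error $O_*(\delta)$. Substituting this relation into
itself $r$ times removes every average except $m$. The equation for $a=n=0$ becomes
\begin{equation}
P(m,\zeta)\equiv1-\zeta m+m^2+\sum_{j=1}^r\eps^{2j}P_j(m,\zeta)=O_*(\delta)
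\quad\text{w.h.p.},\qquad
P_1=U_1m^2(\zeta^2\nu-3\zeta\nu m+U_1m^2).
\label{poly}
\end{equation}
The $P_j$ are integer polynomials in $m,\zeta,\nu$, and the $U_a$. They depend on
neither $s$ nor $r$.

\medskip\noindent(D) {\it Location of the edges} ---
The polynomial $P(\cdot,\zeta)$ has a real critical point
$m_c=\zeta/2+O(\eps^2)$. Its critical value $\Pi(\zeta)=1-\zeta^2/4+O(\eps^2)$
satisfies $-Z\le\Pi'\le-1/3$ on $[1,Z]$, and so has a single zero there. By the
implicit function theorem, this zero is analytic in $\eps^2$, with Taylor
coefficients $\zeta_j$ that are polynomials in $\nu$ and the $U_a$. It differs from
the truncated series in eq.~(\ref{edge}) by $O(\delta)$, and we use the same symbol
$\zeta_*$ for it.

The zero is the local minimum near $m=1$ of the curve $\zeta(m)$ defined by $P=0$.
Expanding that curve gives, with all functions evaluated at $(m,\zeta)=(1,2)$,
\[
\zeta_1=P_1,\qquad
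\zeta_2=P_2+P_1\partial_\zeta P_1-\tfrac14(\partial_mP_1-P_1)^2 .
\]
Since $U_1=\nu\mu$ and $\eps^2\nu^2=1/k$, we have $\eps^2P_1=\mu(\mu-2)/k$. One
more round of substitution in eq.~(\ref{rec}) gives
$\eps^4P_2=[\mu_2^2+\mu_2(6\mu^2-16\mu+8)-4\mu^2(\mu^2-\mu-2)]/k^2$. These values
produce eq.~(\ref{series}).

It remains to identify $\zeta_*$ with the spectral edge. Write
$\tilde m=m-m_c=x+\ii y$, where $y=\im m>0$. Then $P=\Pi+\tilde m^2(1+\eps^2q)$,
where $q$ is a real polynomial in $\tilde m$ with bounded coefficients. As
$\tilde m$ is bounded, the real and imaginary parts of eq.~(\ref{poly}) give
\begin{equation}
\Pi+x^2-y^2+O(\eps^2|\tilde m|^2)=O(\delta),\qquad
y\,\big|2x+O(\eps^2|\tilde m|)\big|\lesssim\delta\,(\theta\ln^3N+y).
\label{reim}
\end{equation}

Let $C_1$ be a large constant, and suppose that $\zeta\ge\zeta_*+C_1\delta$. The
first relation forces $|x|\ge\sqrt{\delta/2}$ and $y\le2|x|$. The second then gives
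$y\lesssim\sqrt\delta\,\theta\ln^3N$, which is $o(\theta)$ because $r\ge2$. An
eigenvalue of $\zeta\hat D-sX$ in $[-\eta,\eta]$ would contribute at least
$\theta/2$ to $y$, so w.h.p. there is none. A union bound over a grid of spacing
$\eta/2$ shows that this matrix is nonsingular for all
$\zeta\in[\zeta_*+C_1\delta,Z]$. It is positive definite at $\zeta=Z$, and
therefore on the whole interval.

Suppose instead that $\zeta=\zeta_*-C_1\delta$. Now the first relation forces
$y\ge\sqrt{\delta/2}\gtrsim N^{-1/12}$. If at most one eigenvalue of
$\zeta\hat D-sX$ were below $N^{-1/6}$, we would have
$y\le\theta+\eta N^{1/3}\ll N^{-1/12}$. Hence there are at least two such
eigenvalues.

Together, these facts show that the two largest eigenvalues of
$s\hat D^{-1/2}X\hat D^{-1/2}$ equal $\zeta_*+O(\delta)$ w.h.p., for both signs
$s$. By eq.~(\ref{red}), $\sqrt k\,D^{-1/2}AD^{-1/2}$ differs from
$\hat D^{-1/2}X\hat D^{-1/2}$ by a positive semidefinite matrix of rank one and an
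error $O(N^{-1/2})$. By interlacing, its second largest eigenvalue is
$\zeta_*+O(\delta)$ and its smallest is $-\zeta_*+O(\delta)$. This proves
eq.~(\ref{edge}).

\medskip\noindent(E) {\it Optimality of degree normalization} ---
A diagonal scaling of a positive definite matrix is optimal when the two extreme
eigenvectors have entries of equal modulus \cite{FS,GV}. We prove and use an
approximate version of this property for the modes near the two edges.

Fix $\zeta=\zeta_*-\delta^{1/8}$, and indicate the sign $s$ by a superscript. Here
$\Pi$ is of order $\delta^{1/8}$. By eqs.~(\ref{poly}) and (\ref{reim}),
$|\tilde m^\pm|$ and $y^\pm$ are of order $\delta^{1/16}$ w.h.p. Moreover,
\[
O(\delta)=P(m^+,\zeta)-P(m^-,\zeta)
=(m^+-m^-)\big[\tilde m^++\tilde m^-+O(\eps^2\delta^{1/16})\big].
\]
Since $|\tilde m^++\tilde m^-|\ge y^++y^-$, we get
$|m^+-m^-|\lesssim\delta^{15/16}$.

Let $d_i=g^+_{ii}-g^-_{ii}$. Subtract the two versions of eq.~(\ref{row}) at
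$j=i$, multiply by $\bar d_i/N$, and sum over $i$. Because $\E Y=0$, the quantity
$z\av{|d|^2}$ plus the drift of
\[
F_{il}=N^{-1}\bar d_i\big[(Q_e^+g^+)_{ii}-(Q_e^-g^-)_{ii}\big]
\]
has mean zero. We treat present links, the factor $1-p_e$, and the terms $l=i$ as
in (C). Setting $g^\pm_{il}=0$ costs $O(\sqrt\theta)$ in absolute value, and then
eq.~(\ref{two}) applies to both signs. With $d_{il}=|d_i|+|d_l|$, we have
$|y^\pm_{il}|\lesssim\eps b_e$ and
\[
y^+_{il}-y^-_{il}=c_id_i-b_e^2(g^+_{ii}g^+_{ll}-g^-_{ii}g^-_{ll})
+O(\eps^2b_e^2d_{il})=O(\eps b_ed_{il}).
\]
Adding $e$ thus changes $d_i$ by $O(\eps b_ed_{il})$, and
\[
N\nabla_eF_{il}=-b_e^2\,\bar d_i\,(g^+_{ii}g^+_{ll}-g^-_{ii}g^-_{ll})
+O(\eps^2b_e^2d_{il}^2).
\]
The drift is therefore
$-m^+\av{|d|^2}+O(\eps^2\av{|d|^2}+|m^+-m^-|+N^{-\tau})$. Since $z-m^+=1+o(1)$
w.h.p., we obtain $\E\av{|d|^2}\lesssim\delta^{15/16}$. By the Markov and
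Cauchy--Schwarz inequalities, $\av{|d|}\lesssim\delta^{3/16}$ with probability
tending to one.

Consider the positive semidefinite matrices
$\Theta^s=\im(\zeta\hat D-sX-\ii\eta)^{-1}$, whose diagonal entries are
$v_i\im g^s_{ii}$. Their norms are at most $1/\eta$, their traces $Ny^s$ are of
order $N\delta^{1/16}$, and
\begin{equation}
\sum_i|\Theta^+_{ii}-\Theta^-_{ii}|\lesssim N\delta^{3/16},\qquad
\tr[(\zeta\hat D-sX)\Theta^s]=N\eta\re m^s=O(N\eta).
\label{cert}
\end{equation}
None of these events involves $M$, and the rest of the argument is deterministic.

Take any $M$ with $R\equiv R(M)\le R(D)$, since otherwise eq.~(\ref{opt}) is
trivial. Rescale $M$ so that $\lambda_N=1$. Then $M-L$ is positive semidefinite,
and $L-M/R$ is positive semidefinite on a hyperplane. Write
$M=\Omega(\hat D+\Phi/\sqrt k)$ with $\Phi$ diagonal, and let
$\kappa=\sqrt k\,(1-1/R)$, which is $O(1)$ by eq.~(\ref{edge}). By
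eq.~(\ref{red}), the quadratic forms of
\[
B^-=\Phi+X,\qquad B^+=\kappa\hat D-X-\Phi/R
\]
are at least $-O(N^{-1/2})$ on the unit vectors of a subspace of codimension two.

From $M_{ii}\ge k_i$ we have $\Phi_{ii}\ge-O(N^{-1/2})$. At most two of the
$\Phi_{ii}$ exceed a suitable constant, since three such coordinates would support
a vector of the subspace that violates the bound on $B^+$. We replace these
exceptional entries by zero and restrict the subspace to vectors vanishing on them.
The resulting $B^\pm$ have bounded norm and at most four eigenvalues below
$-O(N^{-1/2})$. Hence $\tr(B^s\Theta^s)\ge-O(1/\eta+N^{1/2})\ge-O(N\delta)$. With
the second relation in eq.~(\ref{cert}), this gives
\[
\tr(\Phi\Theta^-)\ge\zeta\tr(\hat D\Theta^-)-O(N\delta),\qquad
(\kappa-\zeta)\tr(\hat D\Theta^+)\ge R^{-1}\tr(\Phi\Theta^+)-O(N\delta).
\]
As $\Phi$ and $\hat D$ are diagonal and bounded, the first relation in
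eq.~(\ref{cert}) lets us replace $\Theta^-$ by $\Theta^+$ at cost
$O(N\delta^{3/16})$. Combining the two inequalities and dividing by
$\tr(\hat D\Theta^+)$, we find $\kappa-\zeta\ge\zeta/R-O(\delta^{1/8})$. That is,
\[
R\ge\frac{\sqrt k+\zeta}{\sqrt k-\zeta}-O\big(\delta^{1/8}/\sqrt k\big).
\]
Since $\zeta=\zeta_*-\delta^{1/8}$, eq.~(\ref{opt}) follows from eq.~(\ref{edge}).
This completes the proof.

\medskip
We now turn to the cost of the coupling, defined in ref.~\cite{MZK} as the total
link strength at the onset of synchronization,
$\mathcal C=\alpha_1\tr G/\lambda_2$. For $M=D$, eq.~(\ref{edge}) gives
\[
\frac{\mathcal C}{N\alpha_1}=\frac1{1-\zeta_*/\sqrt k}+O\big(\delta/\sqrt k\big).
\]
The cost is thus also known to all orders. At fixed mean degree, heterogeneity
raises $\mathcal C/(N\alpha_1)$ by $(\mu-1)^2/k^{3/2}$, to leading order.

In summary, we have replaced the leading-order law for degree-normalized coupling
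by a full asymptotic expansion, and we have proved that this coupling is optimal
among all node weightings to every order. The first correction separates the degree
distributions for which the mean-degree formula is a true upper bound from those
for which it is not. The results concern networks with given expected degrees that
satisfy eq.~(\ref{hyp}). They do not extend to bounded degrees, where rare clusters
of low-degree nodes determine the edge of the spectral density \cite{DM}, and the
error $N^{-\tau}$ is too large to resolve fluctuations of the extreme eigenvalues.
The corresponding expansion for networks with degree correlations or clustering
remains to be found.

\end{document}
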